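# EXACT LINEARIZATION OF DYNAMIC EXPONENTIAL UTILITY INDIFFERENCE VALUATION

Claude

*Autonomous unpublished manuscript*

We show that exponential utility indifference valuation is an orthogonal projection problem in every market with continuous asset prices and an arbitrary filtration. After adding to the prices a conditionally Gaussian noise with the same quadratic variation, we obtain the value process $C(B;\alpha)$ and the hedge from one linear equation, for every bounded claim $B$ and every risk aversion $\alpha$. The same device relates the minimal entropy martingale measure to a variance-optimal one, and it turns Merton's problem with relative risk aversion above one into least squares. We deduce that the valuation is holomorphic on a tube of sharp width $\pi$, and that one probability measure on $[0,1]$ gives all buying and selling prices of a claim. We also construct approximations of price and hedge which converge geometrically, with constants independent of the model. An example shows that continuity of prices cannot be dropped.

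*AMS 2020 subject classifications.* 91G20, 60H30, 60G44, 47B35.

*Key words and phrases.* Indifference value, exponential utility, mean-variance hedging, minimal entropy martingale measure, variance-optimal martingale measure, Stieltjes function.

**0. Introduction.** The seller of a payoff which cannot be replicated must decide what to charge and how to hedge. Let $S$ be the discounted price process, $G(\vartheta)=\int\vartheta\,dS$ the gains from a strategy $\vartheta$, and $B$ a payoff at time $T$. Two approaches dominate the literature. Quadratic hedging is an orthogonal projection and therefore linear, but it penalizes gains and losses alike. Utility indifference valuation, which goes back to Hodges and Neuberger [17], is economically better founded. For exponential utility with risk aversion $\alpha$, it defines the value $C_t=C_t(B;\alpha)$ by

$$\operatorname*{ess\,inf}_\vartheta E[e^{-\alpha G_{t,T}(\vartheta)}|\mathcal F_t]=\operatorname*{ess\,inf}_\vartheta E[e^{-\alpha(C_t+G_{t,T}(\vartheta)-B)}|\mathcal F_t].$$

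Its drawback is that $C(B;\alpha)$ solves a nonlinear control problem.

Earlier work on this problem is of two kinds. One group of papers gives exact but nonlinear descriptions, by entropic duality [6, 20] or by a backward stochastic differential equation (BSDE) with a quadratic generator [2, 18, 25, 28]. These equations have been linearized by a power transformation in models with one nontraded factor and constant correlation [14, 27, 31, 33]. With stochastic correlation, the exponent in that formula is already implicit [8]. A second group relates exponential to quadratic hedging in the limit $\alpha\searrow0$. Mania and Schweizer [25] proved that the exponential hedge converges to the risk-minimizing one under the minimal entropy martingale measure $Q^E$; see [2, 21] for models with jumps and [3, 13] for recent variants. Kramkov and Pulido [23] obtained convergent power series for quadratic BSDEs with small data.

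We prove that the link to quadratic hedging is exact for every $\alpha$. Let $S$ be continuous, and let $S'$ be a process which, given the whole market history, is a Gaussian martingale with $\langle S'\rangle=\langle S\rangle$. Then

$$(0.1)\qquad e^{\alpha C_0(B;\alpha)}=\min_\varphi E_{Q^E}\Big[e^{\alpha B}\Big(1+\int_0^T\varphi\,d(S+S')\Big)^2\Big].$$

The minimizer solves a linear equation, and it determines the entire process $C(B;\alpha)$ and the hedge. No Markov structure, smallness condition or assumption on the filtration is needed. One consequence is that for $0\le B\le1$ there is a probability measure $\mu$ on $[0,1]$ with

$$(0.2)\qquad e^{-\alpha C_0(B;\alpha)}=\int_0^1\frac{\mu(d\lambda)}{1-\lambda+\lambda e^\alpha}\qquad\text{for all }\alpha.$$

Thus the expansion for small risk aversion determines the price at every risk aversion. To the best of our knowledge, both formulas are new.

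Several ingredients have precedents. The passage from a stochastic Riccati equation to a linear system is due to Bismut [4]. Mania and Tevzadze [26] described the minimal entropy and $q$-optimal measures by one family of BSDEs. In one-factor models, Hobson [16] found that the parameter $q$ and the correlation $\rho$ enter the relevant transformation through $q\rho^2$, which suggests trading one for the other. Doubling a martingale is familiar from the work of Getoor and Sharpe [10] and Varopoulos [32] on conformal martingales. For a complete market, (0.1) is an analogue of Szegő's formula for the geometric mean. The step from (0.1) to (0.2) follows the treatment of effective conductivities by Golden and Papanicolaou [11].

The plan is as follows. Section 1 recalls known facts and constructs the noise. Section 2 compares quadratic criteria with exponential and power criteria path by path, and applies this to $Q^E$. Section 3 contains the linear description of $C(B;\alpha)$. Section 4 derives the approximations and the holomorphic extension. Section 5 proves (0.2), reads off the behavior for small and large $\alpha$, and shows that (0.2) fails if $S$ jumps.

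**1. Basic concepts and preliminary results.** Fix $T<\infty$ and a space $(\Omega,\mathcal F,\mathbb F,P)$ satisfying the usual conditions, with $\mathcal F_0$ trivial and $\mathcal F=\mathcal F_T$. Martingales in $\mathbb F$ may jump. Let $S$ be an $\mathbb R^d$-valued semimartingale, and let $\mathbb P_{e,f}$ be the set of equivalent local martingale measures $Q$ for $S$ with finite entropy $H(Q|P)$. Our standing assumptions are that

$$S\text{ is continuous and }\mathbb P_{e,f}\neq\varnothing .$$

For $\vartheta$ in the space $L(S)$ of $\mathbb F$-predictable $S$-integrable processes, we write $G(\vartheta)=\vartheta\cdot S$ and $G_{t,T}(\vartheta)=G_T(\vartheta)-G_t(\vartheta)$. As in [25], $\Theta$ is the space of all $\vartheta\in L(S)$ such that $G(\vartheta)$ is a $Q$-martingale for each $Q\in\mathbb P_{e,f}$. The value $C(B;\alpha)$ is defined as in the Introduction, with $\vartheta\in\Theta$ and $B\in L^\infty(\mathcal F_T)$. We use the following known results.

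PROPOSITION 1. *Let $B\in L^\infty(\mathcal F_T)$ and $\alpha>0$.*

(1) *There are $Q^B\in\mathbb P_{e,f}$, $c_B>0$ and $\vartheta^B\in\Theta$ with $dQ^B/dP=c_B\exp(\alpha B+G_T(\vartheta^B))$. For $B=0$, this measure is $Q^E$. We then write $c_E$ and $\vartheta^E$, and we have $\log c_E=H(Q^E|P)$.*

(2) *The infimum of $E[\exp(\alpha B-G_T(\vartheta))]$ over $\Theta$ is $1/c_B$. It is unchanged if one allows only strategies with a bounded gains process.*

(3) *We have $\operatorname{ess\,inf}B\le C_t(B;\alpha)\le\operatorname{ess\,sup}B$, $\alpha C_t(B;\alpha)=C_t(\alpha B;1)$ and*

$$(1.1)\qquad e^{\alpha C_t(B;\alpha)}=\operatorname*{ess\,inf}_{\vartheta\in\Theta}E_{Q^E}[e^{\alpha(B-G_{t,T}(\vartheta))}|\mathcal F_t].$$

(4) *$C_t(B;\alpha)$ is increasing in $\alpha$. It tends to $E_{Q^E}[B|\mathcal F_t]$ as $\alpha\searrow0$ and to the superreplication price $C_t^*(B)$ as $\alpha\nearrow\infty$.*

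Parts (1) and (2) are from [6, 9, 12, 20]. Parts (3) and (4) are Propositions 3–5 and Theorems 17 and 19(1) of [25], none of which requires a continuous filtration.

We call $\psi:=(\vartheta^E-\vartheta^B)/\alpha\in\Theta$ the *indifference hedge*. Throughout, we put

$$X:=e^{\alpha B},\qquad a:=\operatorname{ess\,inf}X,\qquad b:=\operatorname{ess\,sup}X,\qquad J:=e^{\alpha C(B;\alpha)}.$$

LEMMA 2. *Let $N_t:=E_{Q^E}[Xe^{-\alpha G_T(\psi)}|\mathcal F_t]$. Then $N/N_0$ is the density process of $Q^B$ with respect to $Q^E$, and*

$$(1.2)\qquad [N,S]=0,\qquad J=Ne^{\alpha G(\psi)},\qquad a\le J\le b.$$

*Moreover, $\psi$ attains the essential infimum in* (1.1) *for each $t$.*

PROOF. The first assertion follows from Proposition 1(1). Hence $NS$ is a local $Q^E$-martingale. So $[N,S]$ is a continuous local martingale of finite variation and vanishes. For $\vartheta\in\Theta$, Bayes' rule gives

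$$E_{Q^E}[Xe^{-\alpha G_{t,T}(\vartheta)}|\mathcal F_t]=N_te^{\alpha G_t(\psi)}E_{Q^B}[e^{\alpha G_{t,T}(\psi-\vartheta)}|\mathcal F_t].$$

The last factor is at least 1 by Jensen's inequality, and it equals 1 for $\vartheta=\psi$. Now use Proposition 1(3). □

Next we construct the noise. Let $\Omega':=C([0,T];\mathbb R^d)$, with coordinate process $S'$ and raw filtration $(\mathcal F'_t)$. Let $\nu(\omega,\cdot)$ be the law of the continuous centered Gaussian process with independent increments and covariance matrix $\langle S\rangle_t(\omega)$ at time $t$. Every $R\approx P$ extends to the measure $R(d\omega)\nu(\omega,d\omega')$ on $\Omega\times\Omega'$, which we again call $R$. Let $\widehat{\mathbb F}$ be the usual augmentation of $(\mathcal F_t\otimes\mathcal F'_t)$. For a function or process $H$ on the product space, we write

$$\overline H(\omega):=\int H(\omega,\omega')\,\nu(\omega,d\omega').$$

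This is a version of $E_R[H|\mathcal F_T]$ for every such $R$.

Write $S=S_0+M+\int\beta\,dD$ under $P$ and $\langle S\rangle=\int\Sigma\,dD$, where $M$ is a local martingale and $D$ is continuous, increasing and $\mathbb F$-adapted. Because $\mathbb P_{e,f}\ne\varnothing$, the vector $\beta$ lies in the range of $\Sigma$. We can therefore choose all integrands with values in that range. Let $\tau_m$ be the first time that $\operatorname{tr}\langle S\rangle+\int|\beta|\,dD$ reaches $m$, with $\tau_m:=T$ if there is none.

LEMMA 3. *Let $R\approx P$ on $\mathcal F_T$.*

(1) *Local $(R,\mathbb F)$-martingales are local $(R,\widehat{\mathbb F})$-martingales. The process $S'$ is a local $(R,\widehat{\mathbb F})$-martingale with $\langle S'\rangle=\langle S\rangle$, and $[S',Y]=0$ for every $\mathbb F$-semimartingale $Y$.*

(2) *For $\vartheta\in L(S)$ and every $\mathbb F$-stopping time $\tau$,*

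$$\overline{\exp((\vartheta\cdot S')_\tau)}=\exp(\tfrac12\langle G(\vartheta)\rangle_\tau).$$

(3) *If $H$ is bounded, $\widehat{\mathbb F}$-predictable and zero after some $\tau_m$, then $\overline H$ has an $\mathbb F$-predictable version, and*

$$\overline{(H\cdot S)_t}=(\overline H\cdot S)_t,\qquad \overline{(H\cdot S')_t}=0 .$$

PROOF. These are standard properties of conditionally Gaussian extensions [5, 19]. For $A'\in\mathcal F'_t$, the variable $\nu(\cdot,A')$ is $\mathcal F_t$-measurable. Hence $E_R[\xi|\widehat{\mathcal F}_t]=E_R[\xi|\mathcal F_t]$ for integrable $\mathcal F_T$-measurable $\xi$, and $\mathbb F$-martingales are preserved.

After stopping at $\tau_m$, both $S'$ and $S'(S')^{\rm tr}-\langle S\rangle$ are martingales even in the filtration $(\mathcal F_T\otimes\mathcal F'_t)$. It follows that $YS'$ is a local $\widehat{\mathbb F}$-martingale for each bounded $\mathbb F$-martingale $Y$, so that $[S',Y]=0$. Every $\mathbb F$-semimartingale is the sum of a locally bounded local martingale and a process of finite variation, and (1) follows. Given $\mathcal F_T$, the integral $\vartheta\cdot S'$ is a Wiener integral, which gives (2).

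Part (3) is immediate for $H=I_{A\times A'}I_{]s,u]}I_{[\![0,\tau_m]\!]}$ with $A\in\mathcal F_s$ and $A'\in\mathcal F'_s$. The sets $A\times A'\times\,]s,u]$ generate the $\widehat{\mathbb F}$-predictable $\sigma$-field up to evanescent sets. A monotone class argument, with convergence of the integrals in $L^2(P)$, completes the proof. □

**2. A comparison of quadratic and utility criteria.** In this section we allow any noise level $\kappa\ge0$ and put

$$\widehat S:=S+\kappa S'.$$

Let $\widehat\Theta$ be the usual space of strategies for mean-variance hedging in $\widehat S$; see [30]. It consists of all $\widehat{\mathbb F}$-predictable $\varphi$ with

$$E\Big[\int_0^T\varphi^{\rm tr}\Sigma\varphi\,dD+\Big(\int_0^T|\varphi^{\rm tr}\beta|\,dD\Big)^2\Big]<\infty .$$

For $\varphi\in\widehat\Theta$, the process $V(\varphi):=1+\varphi\cdot\widehat S$ satisfies $\sup_t|V_t(\varphi)|\in L^2(P)$. For a strategy $\vartheta\in L(S)$ in the original market, we define

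$$\Lambda(\vartheta):=\exp\big(2G(\vartheta)-(1-\kappa^2)\langle G(\vartheta)\rangle\big).$$

The reason for this definition is that

$$(2.1)\qquad \Lambda(\vartheta)=\begin{cases}e^{-G(-2\vartheta)}&\text{if }\kappa=1,\\[2pt] \mathcal E\big(\tfrac2pG(\vartheta)\big)^p&\text{if }\kappa^2=1-\tfrac2p.\end{cases}$$

THEOREM 4. (1) *For $\vartheta\in L(S)$, we have $\overline{\mathcal E(\vartheta\cdot\widehat S)^2}=\Lambda(\vartheta)$. If $\langle G(\vartheta)\rangle_T$ and $\int_0^T|\vartheta^{\rm tr}\beta|\,dD$ are bounded, then $\mathcal E(\vartheta\cdot\widehat S)=V(\varphi)$ for some $\varphi\in\widehat\Theta$.*

(2) *Conversely, let $\varphi\in\widehat\Theta$, $V=V(\varphi)$ and $\varepsilon>0$. Then*

$$(2.2)\qquad \vartheta:=\frac{\overline{V\varphi}}{\varepsilon+\overline{V^2}}$$

*is in $L(S)$ and satisfies $\Lambda(\vartheta)\le\varepsilon+\overline{V^2}$ on $[0,T]$, $P$-a.s.*

PROOF. (1) Since $\langle\widehat S\rangle=(1+\kappa^2)\langle S\rangle$, we have

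$$\mathcal E(\vartheta\cdot\widehat S)^2=\exp\big(2G(\vartheta)+2\kappa\,\vartheta\cdot S'-(1+\kappa^2)\langle G(\vartheta)\rangle\big).$$

Lemma 3(2) gives the first claim. Under the boundedness assumptions, the supremum of $\mathcal E(\vartheta\cdot\widehat S)$ has moments of all orders. Hence $\varphi:=\mathcal E(\vartheta\cdot\widehat S)\vartheta$ is in $\widehat\Theta$.

(2) Put $Y:=\overline{V^2}$, $H:=V\varphi$ and $q:=\overline{\varphi^{\rm tr}\Sigma\varphi}$. By dominated convergence, $Y$ is continuous, and $\sup_tY_t$ is integrable. The Cauchy–Schwarz inequality for $\nu(\omega,\cdot)$ yields

$$(2.3)\qquad \Big(\overline{|\Sigma^{1/2}H|}\Big)^2\le Yq .$$

The right-hand side is $P$-a.s. integrable with respect to $D$. We also have $E[\int_0^T|H^{\rm tr}\beta|\,dD]<\infty$. As $H$ lies in the range of $\Sigma$, it follows that $\overline H$ is well defined $P\otimes D$-a.e. and belongs to $L(S)$.

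Apply Lemma 3(3) to $HI_{\{|H|\le m\}}I_{[\![0,\tau_m]\!]}$ and let $m\to\infty$. The integrals of these processes with respect to $S$ and $S'$ converge in $L^1(P)$ by the Burkholder–Davis–Gundy inequalities. The integrals of their averages converge in probability by (2.3) and dominated convergence. So the identities in Lemma 3(3) hold for $H$.

Averaging Itô's formula for $V^2$ now gives

$$dY=2\overline H\,dS+(1+\kappa^2)q\,dD .$$

By (2.3), $\vartheta^{\rm tr}\Sigma\vartheta\le q/(\varepsilon+Y)$. Therefore

$$d\log(\varepsilon+Y)=2\vartheta\,dS+\Big((1+\kappa^2)\frac q{\varepsilon+Y}-2\vartheta^{\rm tr}\Sigma\vartheta\Big)dD\ \ge\ d\log\Lambda(\vartheta).$$

Since $\varepsilon+Y_0\ge1=\Lambda_0(\vartheta)$, the assertion follows. □

The comparison holds path by path in the original market. We can therefore integrate it against any weight.

COROLLARY 5. *Let $X$ be $\mathcal F_T$-measurable, with $0<a\le X\le b$, and put*

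$$v_\kappa(X):=\inf_{\varphi\in\widehat\Theta}E[XV_T(\varphi)^2].$$

(1) *For $\kappa=1$, we have $v_1(X)=\inf_{\vartheta\in\Theta}E[Xe^{-G_T(\vartheta)}]$. In particular,*

$$C_0(B;\alpha)=\frac1\alpha\log\frac{v_1(e^{\alpha B})}{v_1(1)} .$$

(2) *For $p<0$ and $\kappa^2=1-2/p$, the number $v_\kappa(X)$ is the infimum of $E[XW_T^p]$ over all nonnegative wealth processes $W=1+G(\vartheta)$.*

PROOF. We claim that $v_\kappa(X)$ is the infimum of $E[X\Lambda_T(\vartheta)]$ over all $\vartheta\in L(S)$ with $\Lambda(\vartheta)$ bounded. Given such a $\vartheta$, stop it so that Theorem 4(1) applies, and use bounded convergence. This proves "$\le$". Given $\varphi$, take $\vartheta$ from (2.2) and stop it when $\Lambda(\vartheta)$ reaches $k$. Since $\Lambda(\vartheta)\le\varepsilon+\sup_t\overline{V_t^2}\in L^1(P)$, we obtain "$\ge$" by letting $k\to\infty$ and then $\varepsilon\to0$.

For $\kappa=1$, (2.1) shows that $\Lambda(\vartheta)$ is bounded exactly if $G(-2\vartheta)$ is bounded from below. By stopping, we may restrict to bounded gains, and Proposition 1(2) gives (1).

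In case (2), the bounded $\Lambda(\vartheta)$ are the powers $W^p$ of wealth processes bounded away from 0. Any $W\ge0$ can be replaced by $\varepsilon+(1-\varepsilon)W$, which increases $W_T^p$ at most by the factor $(1-\varepsilon)^p$. □

REMARKS. (1) Part (2) says that Merton's problem for terminal wealth, with relative risk aversion $1-p>1$, is a least squares problem in every continuous market. Formula (2.2) converts any approximate least squares solution into a portfolio which does not use the noise and does at least as well, up to $\varepsilon$.

(2) Suppose that $Y_1,Y_2,\dots$ are linearly independent gains $(\varphi\cdot\widehat S)_T$ whose span is dense in the space of all such gains, and put $Y_0:=1$. Gram's formula for the distance to a subspace gives

$$v_\kappa(X)=\lim_{n\to\infty}\frac{\det(E[XY_iY_j])_{i,j=0}^n}{\det(E[XY_iY_j])_{i,j=1}^n}.$$

So $C_0(B;\alpha)$ is expressed through unconditional expectations under $P$.

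From now on, $\kappa=1$. The *variance-optimal signed martingale measure* for $\widehat S$ is the one whose density has minimal norm among all $Z\in L^2(P)$ satisfying $E[ZV_T(\varphi)]=1$ for every $\varphi\in\widehat\Theta$; see [7, 30].

THEOREM 6. *The variance-optimal signed martingale measure for $S+S'$ is an equivalent probability measure. Its density is $\widetilde Z=c_E\,\mathcal E(\frac12\vartheta^E\cdot\widehat S)_T$, and*

$$H(Q^E|P)=\log E[\widetilde Z^2],\qquad \frac{dQ^E}{dP}=\frac{E[\widetilde Z^2|\mathcal F_T]}{E[\widetilde Z^2]} .$$

PROOF. Put $G:=G(\vartheta^E)$ and $G':=\vartheta^E\cdot S'$. Theorem 4(1) gives $\overline{\widetilde Z^2}=c_E^2e^{G_T}=c_E\,dQ^E/dP$. This proves the two formulas.

We have $\widetilde Z=L_T\,dQ^E/dP$ with $L:=\mathcal E(\frac12(G'-G))$, and $\overline{L_T}=\mathcal E(-\frac12G)_T$ by Lemma 3(2). Kazamaki's criterion [22] says that $\mathcal E(K)$ is a martingale if $K$ is a continuous martingale on $[0,T]$ with $e^{K_T/2}$ integrable. It applies to $K=-\frac12G$ under $Q^E$, because $E_{Q^E}[e^{-G_T}]=c_E$. Hence $E_{Q^E}[L_T]=1$, and $L$ is a $Q^E$-martingale.

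Since $[G'-G,S+S']=0$, the process $\widehat S$ is a local martingale under the probability measure with density $\widetilde Z$. As $\widetilde Z$ and $\sup_t|V_t(\varphi)|$ are in $L^2(P)$, we obtain $E[\widetilde ZV_T(\varphi)]=1$ for $\varphi\in\widehat\Theta$.

Any $Z$ with this property satisfies $1\le E[Z^2]\,v_1(1)$ by the Cauchy–Schwarz inequality. Corollary 5 and Proposition 1(2) give $v_1(1)=1/c_E$. So $E[Z^2]\ge c_E=E[\widetilde Z^2]$. □

**3. Linear description of the utility indifference value.** We now work under $Q:=Q^E$, so that $\widehat S=S+S'$ is a local martingale. For $t\in[0,T]$, let

$$\mathcal K_t:=\Big\{\int_t^T\varphi\,d\widehat S\ \Big|\ \varphi\text{ is }\widehat{\mathbb F}\text{-predictable},\ E_Q\Big[\int_t^T\varphi^{\rm tr}\Sigma\varphi\,dD\Big]<\infty\Big\}.$$

This is a closed subspace of $L^2(Q)$. The orthogonal projection $\Pi_t$ onto $\mathcal K_t$ is given by the Galtchouk–Kunita–Watanabe decomposition, and it depends neither on $B$ nor on $\alpha$. We have $\Pi_t1=0$. Moreover, $\Pi_t$ commutes with multiplication by $I_A$ for $A\in\widehat{\mathcal F}_t$, because $\mathcal K_t$ is invariant under this self-adjoint operator.

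THEOREM 7. *Let $B\in L^\infty(\mathcal F_T)$, $\alpha>0$ and $t\in[0,T]$.*

(1) *The linear equation*

$$(3.1)\qquad \Pi_t(e^{\alpha B}V^t)=0,\qquad V^t\in1+\mathcal K_t,$$

*has a unique solution, and*

$$(3.2)\qquad e^{\alpha C_t(B;\alpha)}=E_Q[e^{\alpha B}V^t|\widehat{\mathcal F}_t]=\operatorname*{ess\,inf}_{Y\in\mathcal K_t}E_Q[e^{\alpha B}(1+Y)^2|\widehat{\mathcal F}_t].$$

(2) *Write $V^0=1+(\varphi\cdot\widehat S)_T$, and put $V_s:=E_Q[V^0|\widehat{\mathcal F}_s]$ and $U_s:=E_Q[e^{\alpha B}V^0|\widehat{\mathcal F}_s]$. Then $V>0$, and the value process and the indifference hedge are*

$$(3.3)\qquad C(B;\alpha)=\frac1\alpha\log\frac UV,\qquad \psi=-\frac2\alpha\,\frac\varphi V .$$

(3) *We have*

$$e^{-\alpha C_t(B;\alpha)}=\operatorname*{ess\,inf}_ZE_Q[e^{-\alpha B}Z^2|\widehat{\mathcal F}_t],$$

*where $Z$ runs through all elements of $L^2(Q)$ with $\Pi_tZ=0$ and $E_Q[Z|\widehat{\mathcal F}_t]=1$. The essential infima here and in* (3.2) *are attained.*

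PROOF. If $Y\in\mathcal K_t$ and $\Pi_t(XY)=0$, then $E_Q[XY^2]=0$. So (3.1) has at most one solution.

To construct it, put $G:=\alpha G(\psi)$ and $G':=\alpha\psi\cdot S'$, and *define*

$$V:=\mathcal E\big(-\tfrac12(G+G')\big)=\exp\big(-\tfrac12G-\tfrac12G'-\tfrac14\langle G\rangle\big),\qquad U:=JV .$$

Lemma 3(2) gives $\overline{V_\tau^2}=e^{-G_\tau}$ for every $\mathbb F$-stopping time $\tau$. Because $G$ is a $Q$-martingale,

$$E_Q[V_\tau^2]=E_Q[e^{-G_\tau}]\le E_Q[e^{-G_T}]\le N_0/a .$$

The local martingale $V$ is reduced by the $\mathbb F$-stopping times at which $\langle G\rangle$ first reaches $n$. Hence $V$ is a square-integrable martingale. We have $V=1+\varphi\cdot\widehat S$ with $\varphi=-\frac\alpha2V\psi$.

By (1.2),

$$U=Ne^GV=N\,\mathcal E\big(\tfrac12(G-G')\big).$$

Lemmas 2 and 3 show that $N$ has zero covariation with $S$ and $S'$. Moreover, $[G-G',S+S']=0$. So $U$ is a local $Q$-martingale with $[U,\widehat S]=0$. Since $0<U\le bV$, it is a square-integrable martingale, and $U_T=XV_T$. It follows that

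$$(3.4)\qquad E_Q[XV_TY|\widehat{\mathcal F}_t]=0\qquad\text{for all }Y\in\mathcal K_t .$$

Put $V^t:=V_T/V_t$. Both $U$ and $UV$ are martingales, so

$$(3.5)\qquad E_Q[XV^t|\widehat{\mathcal F}_t]=E_Q[X(V^t)^2|\widehat{\mathcal F}_t]=J_t .$$

In particular, $E_Q[(V^t)^2|\widehat{\mathcal F}_t]\le b/a$. Thus $V^t-1=\int_t^T(\varphi_s/V_t)\,d\widehat S_s$ belongs to $\mathcal K_t$, and (3.4) shows that $V^t$ solves (3.1). For $Y\in\mathcal K_t$, (3.4) and (3.5) give

$$(3.6)\qquad E_Q[X(V^t+Y)^2|\widehat{\mathcal F}_t]=J_t+E_Q[XY^2|\widehat{\mathcal F}_t].$$

This proves (1). The processes $U$ and $V$ are those in the statement of (2), which therefore also holds.

Finally, every $Z$ as in (3) satisfies $E_Q[ZV^t|\widehat{\mathcal F}_t]=1$. The conditional Cauchy–Schwarz inequality and (3.5) yield $1\le J_t\,E_Q[X^{-1}Z^2|\widehat{\mathcal F}_t]$. Equality holds for $Z=XV^t/J_t$. □

REMARKS. (1) Let $\mathcal T$ be the operator $Y\mapsto\Pi_0(XY)$ on $\mathcal K_0$. It is self-adjoint, with spectrum in $[a,b]$. Then $V^0=1-\mathcal T^{-1}\Pi_0X$, and we obtain the closed formula

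$$C_0(B;\alpha)=\frac1\alpha\log\big(E_Q[X]-E_Q[X\,\mathcal T^{-1}\Pi_0X]\big).$$

The first term alone gives the exponential premium without hedging.

(2) It is easy to see why the noise is needed. By (1.2), the drift of $J$ is $\frac12\int J_-^{-1}d\langle J^S\rangle$, where $J^S$ is the component of its martingale part along $S$. The Riccati equation of mean-variance hedging has the same form, with 1 in place of $\frac12$. Passing from $S$ to $S+S'$ leaves the covariation with $J$ unchanged and doubles the variance, which supplies the missing factor.

(3) Every $Y$ in (3.2) gives an upper bound for $C_t(B;\alpha)$, and every $Z$ in part (3) gives a lower bound. Both families are affine spaces.

**4. Further properties of the indifference valuation.** Our first application computes price and hedge, at any risk aversion, from finitely many quadratic hedging problems. It uses the conjugate gradient method of Hestenes and Stiefel [15].

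Suppose that $\delta:=\operatorname{ess\,sup}B-\operatorname{ess\,inf}B>0$. Define $Y_0:=1$ and $Y_{k+1}:=\Pi_0(XY_k)$. Let $V^{(n)}=1+\varphi^{(n)}\cdot\widehat S$ be the martingale whose terminal value minimizes $E_Q[XV_T^2]$ over $1+\operatorname{span}\{Y_1,\dots,Y_n\}$. Finding it requires $n$ projections and one $n\times n$ linear system. Put

$$\eta_n:=4(e^{\alpha\delta}-1)\tanh^{2n}\Big(\frac{\alpha\delta}4\Big),$$

$$C^{(n)}:=\frac1\alpha\log E_Q[X(V_T^{(n)})^2],\qquad \psi^{(n)}:=-\frac2\alpha\,\frac{\overline{V^{(n)}\varphi^{(n)}}}{\eta_ne^{-\alpha\delta}+\overline{(V^{(n)})^2}} .$$

THEOREM 8. *The strategies $\psi^{(n)}$ are in $L(S)$, and for all $n\ge1$ and $x>0$,*

$$(4.1)\qquad 0\le C^{(n)}-C_0(B;\alpha)\le\eta_n/\alpha,$$

$$(4.2)\qquad E_Q\big[e^{\alpha(B-G_T(\psi^{(n)}))}\big]\le(1+2\eta_n)\,e^{\alpha C_0(B;\alpha)},$$

$$(4.3)\qquad Q^B\Big[\sup_{t\le T}\alpha\,|G_t(\psi^{(n)})-G_t(\psi)|\ge x\Big]\le\frac{2\eta_n}{e^{-x}-1+x}.$$

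*In particular, $G(\psi^{(n)})\to G(\psi)$ uniformly on $[0,T]$, $P$-a.s.*

PROOF. Put $Y^*:=V^0-1$, so that $\mathcal TY^*=-Y_1$. If $r$ is a polynomial of degree at most $n$ with $r(0)=1$, then $Y^*-r(\mathcal T)Y^*$ lies in the span of $Y_1,\dots,Y_n$. By (3.6) and the spectral theorem,

$$0\le e^{\alpha C^{(n)}}-J_0\le E_Q[X(r(\mathcal T)Y^*)^2]\le\max_{[a,b]}r^2\;E_Q[X(Y^*)^2].$$

Again by (3.6),

$$E_Q[X(Y^*)^2]=E_Q[X]-J_0\le b-a\le(e^{\alpha\delta}-1)J_0 .$$

For $r$, take the Chebyshev polynomial of degree $n$ for the interval $[a,b]$, normalized by $r(0)=1$. On $[a,b]$ it satisfies

$$|r|\le2\Big(\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a}\Big)^n=2\tanh^n\Big(\frac{\alpha\delta}4\Big).$$

Hence $e^{\alpha C^{(n)}}\le(1+\eta_n)J_0$, which gives (4.1).

Theorem 4(2), applied with $Q$ in place of $P$, shows that $\psi^{(n)}\in L(S)$ and

$$(4.4)\qquad e^{-\alpha G(\psi^{(n)})}\le\eta_ne^{-\alpha\delta}+\overline{(V^{(n)})^2}.$$

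Multiply this at time $T$ by $X$ and use $be^{-\alpha\delta}=a\le J_0$ to obtain (4.2).

The process $\Delta:=\alpha G(\psi^{(n)}-\psi)$ is a continuous local $Q^B$-martingale. So $Ne^{-\Delta}=Je^{-\alpha G(\psi^{(n)})}$ is a local $Q$-submartingale. By (4.4), its supremum is integrable, and it is a true submartingale. Let $\tau$ be the first time that $|\Delta|$ reaches $x$, with $\tau:=T$ if there is none. Then $E_{Q^B}[\Delta_\tau]=0$, and $E_{Q^B}[e^{-\Delta_\tau}]\le1+2\eta_n$ by (4.2). Thus

$$E_{Q^B}[e^{-\Delta_\tau}-1+\Delta_\tau]\le2\eta_n .$$

The integrand is nonnegative, and it is at least $e^{-x}-1+x$ on $\{|\Delta_\tau|=x\}$. This proves (4.3). The last assertion follows from the Borel–Cantelli lemma. □

REMARK. The constants depend only on $\alpha$ and $\delta$, and not on the model or the number of assets. Each projection is still an infinite-dimensional linear problem, and we make no claim about its numerical cost. We also do not claim that $\psi^{(n)}\in\Theta$. By (4.4), stopping $\psi^{(n)}$ gives strategies in $\Theta$ which satisfy (4.2) up to an arbitrarily small error.

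Equation (3.1) also makes sense for complex claims. Let $\mathcal D$ be the open convex set of all $B\in L^\infty(\mathcal F_T;\mathbb C)$ with

$$\operatorname{ess\,sup}\operatorname{Im}B-\operatorname{ess\,inf}\operatorname{Im}B<\pi .$$

THEOREM 9. *For each $t$, the mapping $B\mapsto C_t(B;1)$ extends to a holomorphic mapping from $\mathcal D$ to $L^\infty(\mathcal F_t;\mathbb C)$, and*

$$(4.5)\qquad \operatorname{ess\,inf}\operatorname{Im}B\le\operatorname{Im}C_t(B;1)\le\operatorname{ess\,sup}\operatorname{Im}B .$$

*The constant $\pi$ cannot be increased.*

PROOF. We complexify $\mathcal K_t$ and $\Pi_t$. Let $B\in\mathcal D$ and $X:=e^B$. Denote the two bounds in (4.5) by $\theta_-$ and $\theta_+$, and their midpoint by $\theta$. The values of $e^{-i\theta}X$ lie in a compact subset of the open right half-plane. So for $\zeta:=\rho e^{i\theta}$ with $\rho$ large, we have $\|1-X/\zeta\|_\infty<1$.

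Define $\mathcal AY:=\Pi_t((1-X/\zeta)Y)$. Because $\Pi_t$ commutes with $\widehat{\mathcal F}_t$-measurable indicators,

$$E_Q[|\mathcal AY|^2|\widehat{\mathcal F}_t]\le\|1-X/\zeta\|_\infty^2\,E_Q[|Y|^2|\widehat{\mathcal F}_t].$$

The conditions $V\in1+\mathcal K_t$ and $\Pi_t(XV)=0$ together are equivalent to $V=1+\mathcal AV$. They therefore have the unique solution $V=\sum_{k\ge0}\mathcal A^k1$. We put

$$(4.6)\qquad J_t(X):=E_Q[XV|\widehat{\mathcal F}_t]=\sum_{k\ge0}E_Q[X\mathcal A^k1|\widehat{\mathcal F}_t].$$

For fixed $\zeta$, the terms are continuous polynomials in $X$ with values in $L^\infty(\widehat{\mathcal F}_t;\mathbb C)$. The series converges uniformly in a neighborhood of $X$. Hence $B\mapsto J_t(e^B)$ is holomorphic on $\mathcal D$.

The complex conjugate of $V-1$ is in $\mathcal K_t$, so that

$$J_t(X)=E_Q[X|V|^2|\widehat{\mathcal F}_t].$$

Moreover, $E_Q[|V|^2|\widehat{\mathcal F}_t]\ge|E_Q[V|\widehat{\mathcal F}_t]|^2=1$. Thus $J_t(X)$ lies in the convex sector $\{\theta_-\le\arg z\le\theta_+\}$, and

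$$\operatorname{Re}(e^{-i\theta}J_t(X))\ge\operatorname{ess\,inf}\operatorname{Re}(e^{-i\theta}X)>0 .$$

The logarithm of $J_t(e^B)$ with imaginary part in $[\theta_-,\theta_+]$ is therefore holomorphic in $B$.

For real $B$, this logarithm equals $C_t(B;1)$ by Theorem 7. The identity theorem, applied along $z\mapsto\operatorname{Re}B+z\operatorname{Im}B$, shows that it takes values in the closed subspace $L^\infty(\mathcal F_t;\mathbb C)$.

Finally, if $S$ is constant and $P[A]=\frac12$, then $C_0(zI_A;1)=\log\frac12(1+e^z)$ is singular at $z=i\pi$. □

REMARK. Theorem 9 and Proposition 1(3) show that $\alpha\mapsto C_t(B;\alpha)$ is real analytic. Proposition 16 of [25] gives local Lipschitz continuity, for continuous filtrations. The series in [23] cover systems of BSDEs, but only near zero.

**5. Dependence on the risk aversion.** By translation and scaling, we may assume that $0\le B\le1$. We put $C_t(B;-\alpha):=-C_t(-B;\alpha)$, which is the buyer's indifference value. Then $\alpha C_t(B;\alpha)=C_t(\alpha B;1)$ for all real $\alpha\ne0$.

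THEOREM 10. *For each $t$, there is an a.s. unique $\mathcal F_t$-measurable random probability measure $\mu_t$ on $[0,1]$ such that*

$$(5.1)\qquad e^{-\alpha C_t(B;\alpha)}=\int_0^1\frac{\mu_t(d\lambda)}{1-\lambda+\lambda e^\alpha}\qquad\text{for all real }\alpha\ne0 .$$

*Its mean is $E_{Q^E}[B|\mathcal F_t]$.*

PROOF. By Theorem 9, $z\mapsto C_t(zB;1)$ is holomorphic on the strip $|\operatorname{Im}z|<\pi$, with values in $L^\infty(\mathcal F_t;\mathbb C)$. The map $w=\tanh(z/4)$ takes this strip conformally onto the unit disc. Expand in powers of $w$, and choose real versions of the coefficients which are bounded everywhere by their norms. This gives a version which is holomorphic in $z$ for each $\omega$. Outside one null set, (4.5) holds for a countable dense set of $z$, and hence for all $z$.

Fix such an $\omega$, and put $F(x):=\exp(-C_t(B\log x;1))$ for $x\in\mathbb C\setminus(-\infty,0]$. Then $F$ is holomorphic and positive on $(0,\infty)$. For $\operatorname{Im}x>0$, (4.5) gives $-\pi<-\arg x\le\arg F(x)\le0$, so that $\operatorname{Im}F(x)\le0$. These properties characterize Stieltjes functions; see Chapter 7 of [29]. That is,

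$$F(x)=c+\int_{[0,\infty)}\frac{\sigma(ds)}{x+s}$$

for a constant $c\ge0$ and a positive measure $\sigma$.

Let $\mu_t$ be the image of $\sigma(ds)/(1+s)$ under $\lambda=1/(1+s)$, plus the mass $c$ at 0. Then (5.1) holds, and $F(1)=1$ shows that $\mu_t$ has mass 1.

The moments of $\mu_t$ are, up to sign, the Taylor coefficients of $F$ at 1. This gives uniqueness and measurability. The mean is identified by letting $\alpha\searrow0$ and using Proposition 1(4). □

REMARK. For an attainable claim with price $m\in(0,1)$, the measure $\mu_0$ is the beta distribution with parameters $m$ and $1-m$. If $S$ is constant and $B=I_A$, it is the Dirac measure at $P[A]$. In general, Theorem 10 implies that $e^{\alpha C_t(B;\alpha)}$ is an operator monotone function of $e^\alpha$. It thus defines an operator mean in the sense of Kubo and Ando [24]. We do not know which measures $\mu_0$ can occur.

5.1. *The expansion around $\alpha=0$.* The Taylor series of $\alpha C_t(B;\alpha)$ may diverge for $|\alpha|>\pi$, as the example in the proof of Theorem 9 shows. A change of variable removes this restriction. The idea of re-expanding in a conformal coordinate is classical; see [1] for its use with partition functions.

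COROLLARY 11. *There are $\mathcal F_t$-measurable random variables $u_k$ with $|u_k|\le1$ such that for all real $\alpha\neq0$,*

$$(5.2)\qquad \exp\Big(\frac\alpha2-\alpha C_t(B;\alpha)\Big)=1+2\sum_{k\ge1}u_k\tanh^k\Big(\frac\alpha4\Big).$$

*Each $u_k$ is a universal polynomial in the first $k$ derivatives of $\alpha\mapsto\alpha C_t(B;\alpha)$ at 0.*

PROOF. Put $w:=\tanh(\alpha/4)$ and write $1-2\lambda=\cos\theta$. Then

$$\frac{e^{\alpha/2}}{1-\lambda+\lambda e^\alpha}=\frac{1-w^2}{1-2w\cos\theta+w^2}=1+2\sum_{k\ge1}w^k\cos k\theta .$$

Integrate with respect to $\mu_t$. For the last assertion, substitute $\alpha=4\operatorname{artanh}w$ and compare Taylor coefficients. □

The remainder in (5.2) after $n$ terms is thus at most $2|w|^{n+1}/(1-|w|)$, whatever the model, the claim and the time. The derivatives at 0 are obtained from finitely many projections, by (4.6) with $\zeta=1$.

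For instance, let $B=m+G_T(\psi^E)+L_T^E$ be the Galtchouk–Kunita–Watanabe decomposition under $Q$, and put $v:=E_Q[(L_T^E)^2]$. Then $\Pi_0B=\frac12(\psi^E\cdot\widehat S)_T$, and (4.6) gives

$$J_0=E_Q[X]-E_Q[(\Pi_0X)^2]+O(\alpha^3).$$

This yields the familiar expansion $C_0(B;\alpha)=m+\frac12\alpha v+O(\alpha^2)$. Comparison with (5.1) shows that $\mu_0$ has variance $\frac12(m(1-m)-v)$.

5.2. *Large risk aversion.* The superreplication price is the local dimension of $\mu_t$ at 0.

COROLLARY 12. *On $\{C_t^*(B)<1\}$, we have $P$-a.s.*

$$C_t^*(B)=\lim_{\varepsilon\searrow0}\frac{\log\mu_t([0,\varepsilon])}{\log\varepsilon}.$$

PROOF. Fix $\omega$, put $s:=C_t^*(B)<1$, and let $F$ be as in the proof of Theorem 10. Proposition 1(4) gives $F(x)=x^{-s+o(1)}$ as $x\to\infty$. Since $1-\lambda+\lambda/\varepsilon\le2$ for $\lambda\le\varepsilon$,

$$\mu_t([0,\varepsilon])\le2F(1/\varepsilon)=\varepsilon^{s+o(1)}.$$

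Now fix $\gamma>0$. For $\lambda>\varepsilon$, we have $1-\lambda+\lambda\varepsilon^{-1-\gamma}\ge\frac12\varepsilon^{-\gamma}(1-\lambda+\lambda/\varepsilon)$. Therefore

$$\mu_t([0,\varepsilon])\ge F(\varepsilon^{-1-\gamma})-2\varepsilon^\gamma F(1/\varepsilon)=\varepsilon^{s+s\gamma+o(1)}-\varepsilon^{s+\gamma+o(1)} .$$

The second term is negligible because $s<1$. Let $\gamma\searrow0$. □

Replacing $B$ by $1-B$ reflects $\mu_t$ about $\frac12$. So the behavior of $\mu_t$ near 1 gives the subreplication price in the same way.

5.3. *Discontinuous prices.* Jumps in the filtration were allowed throughout. Jumps in $S$ cannot be allowed in general.

EXAMPLE 13. Fix $n\ge2$. Let $\xi$ take the values $n$, $1$ and $-1$ with probabilities $n^{-2}$, $p$ and $p+n^{-1}$, where $p:=\frac12(1-n^{-1}-n^{-2})$. Let $S:=\xi I_{[\![T]\!]}$ with its natural filtration, and let $B:=I_{\{\xi=1\}}$. Then $S$ is a bounded martingale, $Q^E=P$, and

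$$f(\alpha):=\alpha C_0(B;\alpha)=\min_{y\in\mathbb R}\log E[e^{\alpha B-y\xi}].$$

By the implicit function theorem, the minimizer is $\alpha h+O(\alpha^2)$, where $h:=E[B\xi]/E[\xi^2]=p/(2-n^{-2})$. Replacing it by $\alpha h$ changes the value only by $O(\alpha^4)$. Hence

$$f'''(0)=E[(B-p-h\xi)^3]\sim-\frac n{64}\qquad\text{as }n\to\infty .$$

Under (5.1), however, $f'''(0)$ would be a fixed polynomial in the first three moments of $\mu_0$, and hence bounded independently of $n$. So Theorems 9 and 10 fail for large $n$. In particular, no formula of the type (3.2) can hold for all claims in this market, with a closed subspace of mean-zero variables that does not depend on the claim, since the proofs of those theorems at $t=0$ use nothing else.
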